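\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\TV}{\mathrm{TotVar}\,}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof for the boundary Riemann problem]{An elementary proof of existence and uniqueness for the boundary Riemann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the boundary Riemann problem for a strictly hyperbolic system of conservation laws in one space variable. By a theorem of Christoforou and Spinolo, nearby data determine exactly one small self-similar solution whose jumps satisfy Liu's condition and whose trace is joined to the Dirichlet datum by an admissible stationary jump and a viscous boundary layer. We give a short, self-contained proof which uses no invariant manifolds and no wave fan curves. Uniqueness follows from a maximum principle for the primitive of the difference of two solutions. Existence follows from a linear estimate for the self-similar viscous approximation. The boundary may be characteristic, and the fields need not be genuinely nonlinear or linearly degenerate.
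\end{abstract}

\maketitle

\section{Introduction and main results}
\label{s:intro}
This note concerns the system of conservation laws
\begin{equation}
\label{e:cl}
   \partial_t U+\partial_x F(U)=0, \qquad U(t,x)\in\R^n,
\end{equation}
on the quarter plane $t>0$, $x>0$. The flux $F$ is smooth and the system is strictly hyperbolic. General background can be found in Dafermos~\cite{D} and Serre~\cite{Serre}.

On the whole line, the Riemann problem with nearby states was solved by Lax~\cite{Lax} and, for more general fluxes, by Liu~\cite{Liu}, Tzavaras~\cite{Tz} and Bianchini~\cite{Bia}. Its solution is singled out by Liu's admissibility condition, which makes no reference to a viscosity matrix. A boundary changes this picture. Consider the classical and the self-similar viscous approximations
\begin{align}
\label{e:visc}
   \partial_t U^\e+\partial_x F(U^\e)&=\e\,\partial_x\big(B(U^\e)\partial_x U^\e\big),\\
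\label{e:tvisc}
   \partial_t U^\e+\partial_x F(U^\e)&=\e\,t\,\partial_x\big(B(U^\e)\partial_x U^\e\big),
\end{align}
with constant data $U^\e(0,x)=U_0$ and $U^\e(t,0)=U_D$. As $\e\to0^+$ a boundary layer forms, and Gisclon and Serre~\cite{Gis,GisSerre} found that the limit can depend on $B$. The limit of~\eqref{e:visc} was described by Ancona and Bianchini~\cite{AnBia} when $B$ is the identity and by Bianchini and Spinolo~\cite{BiaSpi} in general. Approximation~\eqref{e:tvisc}, for which see Dafermos~\cite{D1}, was studied on the half line by Joseph and LeFloch~\cite{JL1,JL2} for $B$ equal or close to the identity.

In order to compare the two limits, Christoforou and Spinolo~\cite[Theorem 1.1]{CS} established the following characterization. Our purpose is to give it a simpler proof.

\begin{thm}
\label{t:main}
Let Hypotheses~\ref{h:1}--\ref{h:3} of Section~\ref{s:hyp} be satisfied and fix $U_*\in\R^n$. There are $C,\delta_0>0$ with the following property. If $|U_0-U_*|\le\delta_0$ and $|U_D-U_0|\le\delta\le\delta_0$, then~\eqref{e:cl} has one and, up to null sets, only one distributional solution $U$ such that:
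\begin{enumerate}
\item $U(0,x)=U_0$ for a.e. $x>0$;
\item $U(t,x)=V(x/t)$, with $\TV V\le C\delta$;
\item every jump of $V$ satisfies Liu's condition;
\item $V$ is differentiable a.e. on each open interval on which it is continuous;
\item for some state $\underline U$ with $|\underline U-U_0|\le C\delta$,
\begin{enumerate}
\item the trace $\bar U:=V(0^+)$ satisfies $F(\bar U)=F(\underline U)$, and the stationary jump with left state $\underline U$ and right state $\bar U$ satisfies Liu's condition;
\item the problem
\begin{equation}
\label{e:bl}
   B(W)W'=F(W)-F(\underline U),\qquad W(0)=U_D,\qquad \lim_{y\to+\infty}W(y)=\underline U
\end{equation}
has a solution with $|W-\underline U|\le C\delta$ and $|W'|\le C\delta$ on $[0,+\infty[$.
\end{enumerate}
\end{enumerate}
The state $\underline U$ and the boundary layer $W$ are unique as well.
\end{thm}

The statement in~\cite{CS} corresponds to $U_*=U_0$. Letting $U_0$ vary shows that the constants stay uniform when an eigenvalue of $DF(U_0)$ approaches zero. As in~\cite[Theorem 1.2]{CS}, it follows at once that the limits of~\eqref{e:visc} and~\eqref{e:tvisc} agree whenever both exist and satisfy (1)--(5).

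Condition (4) calls for a comment, since it is printed in~\cite{CS} without the words ``a.e.''. We never use it in the proof of uniqueness, which therefore holds under either reading. For existence the qualification is necessary. Indeed, if $n=1$, $F(U)=U^2/2$, $B=1$ and $0<U_D<U_0$, the only solution satisfying the other conditions is the rarefaction $V(\xi)=\min\{\max\{\xi,U_D\},U_0\}$, which is continuous and has two corners. In the form given above, (4) is a consequence of (2).

The proof in~\cite{CS} identifies an arbitrary solution with the one constructed in~\cite{BiaSpi}. It splits the boundary layer into three parts by means of center, center-stable and uniformly stable manifolds. It then characterizes the wave fan curve of the characteristic family through fixed point problems involving monotone convex envelopes. Finally, it invokes the uniqueness of wave fan curves from~\cite{Bia} and the local invertibility of the boundary Riemann solver of~\cite{BiaSpi}; existence is also quoted from~\cite{BiaSpi}. Later developments include~\cite{CS2,BiaSpi2,AMS}. The solver is simplified in~\cite{AMS}, but for genuinely nonlinear or linearly degenerate fields.

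We instead compare two solutions $V,\tilde V$ with each other, through the Lipschitz function
$$
   z(\xi)=\int_\xi^{+\infty}(V-\tilde V).
$$
Up to errors that are small relative to $\max|z|$, the argument runs as follows. Liu's condition prevents a characteristic component of $z$ from attaining its largest modulus at a point $\xi>0$. For the families with nonpositive speed, the point $\xi=0$ is excluded too. At $\xi=0$, the boundary layers bound the remaining components by these. Hence $z=0$. For existence, we pass to the limit in~\eqref{e:tvisc}. The total variation bound and the admissibility of the limit come from the lemmas already needed for uniqueness. Apart from basic facts on linear algebra, ordinary differential equations and $BV$ functions of one variable, we use only the Implicit Function Theorem and the theorems of Ascoli--Arzel\`a, Helly and Schauder.

Several ingredients are borrowed. The function $F(V)-\xi V$ is a standard tool for self-similar solutions, see~\cite[Section 9.1]{D} and Elling and Roberts~\cite{ER}. Comparing two solutions through an averaged matrix, and using admissibility to exclude its rarefaction shocks, is the method of Hu and LeFloch~\cite{HuLeF} and LeFloch~\cite{LeF}; Steps 2 and 3 in Section~\ref{s:uni} are a version of this idea. Looking at the maximum of a difference of primitives is familiar from Hamilton--Jacobi equations~\cite{CL}. Lemma~\ref{l:cone} is an invariant cone argument, close to the lemma on three competing modes in Merle and Zaag~\cite[Appendix A]{MZ}. The spectral facts in Section~\ref{s:lin} and the link between viscous profiles and Liu's condition go back to Majda and Pego~\cite{MP}, and the transversality behind Lemma~\ref{l:bdry} to~\cite{Gis,GisSerre}. The existence proof follows the plan of~\cite{D1,Tz,JL1,JL2}: a fixed point, a bound on the variation, and a rescaling at the jumps. Lemma~\ref{l:bv} takes the place of the wave interaction estimates of~\cite{Tz,JL1,JL2} and does not require $B$ to be close to the identity. We prove all that we need from these sources.

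Section~\ref{s:hyp} lists the hypotheses. Section~\ref{s:pre} contains four elementary lemmas, and Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\subsection{Hypotheses}
\label{s:hyp}
The flux $F$ and the $n\times n$ matrix $B$ are smooth functions of $U\in\R^n$. The assumptions on them are those of~\cite{CS}.

\begin{hyp}
\label{h:1}
At each state $U$, the eigenvalues of $DF(U)$ are real and simple.
\end{hyp}

\begin{hyp}
\label{h:2}
There is an entropy pair $(\eta,q)$, that is $\nabla\eta\,DF=\nabla q$, with $D^2\eta$ everywhere positive definite.
\end{hyp}

\begin{hyp}
\label{h:3}
For each compact set $H\subseteq\R^n$ there is $\alpha_H>0$ such that $D^2\eta(U)v\cdot B(U)v\ge\alpha_H|v|^2$ whenever $U\in H$ and $v\in\R^n$.
\end{hyp}

We also recall Liu's condition, see~\cite{Liu} and~\cite[Section 8.4]{D}. Let $s\mapsto S_i(s,u)$ be the $i$-Hugoniot curve through $u=S_i(0,u)$, and let $\sigma_i(s,u)$ be the corresponding speed. A jump with left state $u^-$, right state $u^+=S_i(\bar s,u^-)$ and speed $\sigma=\sigma_i(\bar s,u^-)$ is \emph{admissible} if
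\begin{equation}
\label{e:liu}
   \sigma\le\sigma_i(s,u^-)\quad\text{for all $s$ between $0$ and $\bar s$}.
\end{equation}
Trivial jumps $u^-=u^+$ are admissible. One may equally use the curve through $u^+$ and reverse the inequality. (In the formula printed in~\cite[Section 2.3]{CS} left and right are interchanged. The orientation~\eqref{e:liu} is the one that extends Lax's condition, as intended there.)

\section{Preliminary results}
\label{s:pre}
We begin by choosing coordinates. Hypothesis~\ref{h:2} implies that $D^2\eta\,DF$ is symmetric, so $DF(U_*)$ has a basis of eigenvectors which is orthonormal for the scalar product $D^2\eta(U_*)$. We take it as the standard basis $e_1,\dots,e_n$, move $U_*$ to the origin and subtract a constant from $F$. With $B_0:=B(0)$ we then have, for some $\alpha>0$,
\begin{equation}
\label{e:norm}
   F(0)=0,\qquad DF(0)=\Lambda:=\mathrm{diag}(\lambda_1,\dots,\lambda_n),\qquad v\cdot B_0v\ge\alpha|v|^2 .
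\end{equation}
From now on $\lambda_1<\dots<\lambda_n$ are fixed numbers, one of which may be zero. We write $v_i$ for the components of a vector and $\Lambda-\sigma$ for $\Lambda-\sigma I$.

The letter $K$ and the symbol $\cO$ refer to constants that depend only on $F$, $B$, $\eta$, $U_*$ and may change from line to line. The number $\rho>0$ is always assumed to lie below a threshold depending on the same data. In particular, a lemma stated for $\rho$ may be applied with $K\rho$ in its place.

We set
$$
   \beta_i:=e_i\cdot B_0e_i>0,\qquad \ell_i(v):=(B_0v)_i/\beta_i .
$$
Since $\ell_i(e_i)=1$ and $e_i$ spans the kernel of $\Lambda-\lambda_i$,
\begin{equation}
\label{e:inj}
   |v|\le K\big(|\ell_i(v)|+|(\Lambda-\lambda_i)v|\big)\qquad\text{for all } v\in\R^n.
\end{equation}

\subsection{Self-similar solutions}
\label{s:sss}
Let $V$ have bounded variation on $]0,+\infty[$. We take it right continuous and denote its one-sided limits by $V^\pm(\xi)$. The function $V(x/t)$ solves~\eqref{e:cl} if and only if $F(V)'=\xi V'$ in the sense of measures. Since $F$ is Lipschitz on the range of $V$, this forces $V$ to be constant for large $\xi$, and condition (1) says that the constant is $U_0$. The equation can also be written as $(F(V)-\xi V)'=-V$. It therefore holds if and only if there is a Lipschitz function $G$ such that
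\begin{equation}
\label{e:G}
   G'=-V\quad\text{a.e.},\qquad G(\xi)=F\big(V^\pm(\xi)\big)-\xi V^\pm(\xi)\quad\text{for every }\xi .
\end{equation}

We call $(V,\underline U,W)$ an \emph{admissible triple} if $V$ has bounded variation, $V(x/t)$ solves~\eqref{e:cl}, and conditions (1), (3), (5) hold, leaving aside the bounds by $C\delta$. We then put
$$
   V^-(0):=\underline U .
$$
With this convention~\eqref{e:G} holds at $\xi=0$ too, and the jump from $V^-(\xi)$ to $V^+(\xi)$, with speed $\xi$, is admissible for every $\xi\ge0$.

\subsection{A scalar form of Liu's condition}
\label{s:liu}
A Lyapunov--Schmidt reduction turns~\eqref{e:liu} into a sign condition, like Oleinik's chord condition for a single equation.

\begin{lemma}
\label{l:liu}
Assume that $|u^\pm|\le\rho$, $|\sigma-\lambda_i|\le\rho$ and $F(u^-)-\sigma u^-=F(u^+)-\sigma u^+=:g$. Put
$$
   \Phi(v):=F(v)-\sigma v-g,\qquad \bar s:=\ell_i(u^+-u^-),
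$$
and let $\mathcal I$ be the closed interval with endpoints $\ell_i(u^\pm)$.
\begin{itemize}
\item[(a)] There are states $u^\tau=\cO(\rho)$ and numbers $h(\tau)$, depending continuously on $\tau\in\mathcal I$, such that $\ell_i(u^\tau)=\tau$ and $\Phi(u^\tau)=h(\tau)e_i$. The jump from $u^-$ to $u^+$ is admissible if and only if $\bar s\,h\ge0$ on $\mathcal I$.
\item[(b)] If the jump is admissible, $|v|\le\rho$ and $\ell_i(v)\in\mathcal I$, then
$$
   \mathrm{sign}(\bar s)\,\Phi_i(v)\ge-K\rho\,|\Phi(v)| .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\eqref{e:inj} and the Implicit Function Theorem, for $(u,s,\sigma)$ near $(0,0,\lambda_i)$ the $n$ conditions
$$
   \ell_i(\Gamma-u)=s,\qquad F(\Gamma)-F(u)-\sigma(\Gamma-u)\in\R e_i
$$
have a unique solution $\Gamma=\Gamma(u,s,\sigma)$ near $0$, and it is smooth. As $\Gamma(u,0,\sigma)=u$, there is a smooth scalar function $k$ with
$$
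   F(\Gamma)-F(u)-\sigma(\Gamma-u)=s\,k(u,s,\sigma)\,e_i .
$$
Differentiating in $s$ at $u=0$, $s=0$ gives $\partial_s\Gamma=e_i$ and $k(0,0,\sigma)=\lambda_i-\sigma$. Hence, near $(0,0,\lambda_i)$, the function $k$ is strictly decreasing in $\sigma$ and vanishes at exactly one value $\sigma_i(s,u)$, which is smooth in $(s,u)$. For $s\ne0$, the equation $k=0$ is the Rankine--Hugoniot condition. Thus $s\mapsto\Gamma(u,s,\sigma_i(s,u))$ is the $i$-Hugoniot curve through $u$, the value $\sigma_i(s,u)$ is its speed, and $k(u,s,\sigma)$ has the sign of $\sigma_i(s,u)-\sigma$.

Local uniqueness gives $u^+=\Gamma(u^-,\bar s,\sigma)$. In particular, $\bar s=0$ only for a trivial jump. With $s=\tau-\ell_i(u^-)$, set $u^\tau:=\Gamma(u^-,s,\sigma)$ and $h(\tau):=s\,k(u^-,s,\sigma)$. Since $s$ lies between $0$ and $\bar s$, condition~\eqref{e:liu} is equivalent to $\bar s\,h\ge0$.

(b) Take $\tau=\ell_i(v)$. Then $\ell_i(v-u^\tau)=0$ and
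$$
   \Phi(v)-h(\tau)e_i=(\Lambda-\lambda_i)(v-u^\tau)+\cO(\rho)|v-u^\tau| .
$$
The components $j\ne i$ and~\eqref{e:inj} give $|v-u^\tau|\le K|\Phi(v)|$. The $i$-th component then gives $|\Phi_i(v)-h(\tau)|\le K\rho|\Phi(v)|$, and we conclude by (a).
\end{proof}

\subsection{Two estimates for linear systems}
\label{s:lin}
For $\sigma\in\R$ let $M_\sigma:=B_0^{-1}(\Lambda-\sigma)$. We write $v=v^s+v^c+v^u$ for the decomposition along the generalized eigenspaces $E^s,E^c,E^u$ of $M_\sigma$ whose eigenvalues have negative, zero and positive real part.

Suppose that $M_\sigma v=\mathrm ibv$ with $b\in\R$ and $0\ne v\in\mathbb C^n$. Then $\mathrm ib\,\bar v\cdot B_0v=\bar v\cdot(\Lambda-\sigma)v$ is real, while $\mathrm{Re}(\bar v\cdot B_0v)>0$ by~\eqref{e:norm}. So $b=0$. If $\sigma=\lambda_i$, the kernel of $M_\sigma$ is spanned by $e_i$, which is not in the range because $\ell_i\circ M_\sigma=0$. Therefore
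\begin{equation}
\label{e:center}
   v^c=\ell_i(v)e_i\quad\text{if }\sigma=\lambda_i,\qquad v^c=0\quad\text{if }\sigma\notin\{\lambda_1,\dots,\lambda_n\},
\end{equation}
and $M_\sigma v^c=0$ in all cases. On $E^s$ we use the Euclidean norm $\|v\|^2=\int_0^{+\infty}|e^{yM_\sigma}v|^2dy$, and on $E^u$ the same with $-M_\sigma$. For some $c=c_\sigma>0$, the associated scalar products satisfy
\begin{equation}
\label{e:gap}
   \langle M_\sigma v,v\rangle\le-3c\|v\|^2\ \text{ on }E^s,\qquad \langle M_\sigma v,v\rangle\ge3c\|v\|^2\ \text{ on }E^u .
\end{equation}

\begin{lemma}
\label{l:cone}
For each $\sigma\in\R$ there are $\gamma_\sigma,K_\sigma>0$ with the following property. Let $\kappa\ge0$ be a constant, and let $w$ be a $C^1$ function on an interval $J$ such that $|w'-M_\sigma w|\le\gamma_\sigma(|w|+\kappa)$.
\begin{itemize}
\item[(a)] Suppose that $w$ is bounded and that either $J=\R$, or $J=[0,+\infty[$ and $w(0)=0$. Then $|w|\le K_\sigma(|w^c|+\kappa)$ at every point of $J$.
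\item[(b)] Suppose that $\kappa=0$ and $J=[y_1,y_2]$. Then
$$
   \int_J|w|\le K_\sigma\Big(\Big|\int_Jw\Big|+|w(y_1)|+|w(y_2)|\Big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let
$$
   a_1:=\|w^s\|,\qquad a_2:=(|w^c|^2+\kappa^2)^{1/2},\qquad a_3:=\|w^u\|,\qquad m:=\max\{a_1,a_2,a_3\},
$$
so that $m$ is comparable to $|w|+\kappa$. If $m$ vanishes somewhere, then $\kappa=0$ and $w\equiv0$ by Gronwall's lemma. Assume therefore that $m>0$. Choose $\gamma_\sigma$ so small that each of the three components of $w'-M_\sigma w$ has norm at most $cm$. By~\eqref{e:gap},
$$
   a_1'\le-2cm\ \text{ where }a_1=m,\qquad |a_2'|\le cm\ \text{ where }a_2=m,\qquad a_3'\ge2cm\ \text{ where }a_3=m .
$$
Thus, where several $a_j$ equal $m$, a larger index has a strictly larger derivative. Just before such a point only the smallest of these indices realizes the maximum, and just after it only the largest. The maximizing index is therefore nondecreasing: $J$ is the union of three consecutive, possibly empty, intervals $J_1,J_2,J_3$, with $m=a_j$ on $J_j$.

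(a) If $J_3$ were nonempty, $m$ would grow exponentially as $y\to+\infty$. When $J=\R$, the same argument for $y\to-\infty$ shows that $J_1$ is empty. When $w(0)=0$, it is empty because $a_1(0)<m(0)$. Hence $m=a_2$ on $J$.

(b) Integrating the first and the third inequality gives
$$
   \int_{J_1\cup J_3}m\le\frac{m(y_1)+m(y_2)}{2c}.
$$
On $J_2$ we have $|w^c|=m>0$. As $\dim E^c\le1$, the direction of $w^c$ is constant there, so
$$
   \int_{J_2}m=\Big|\int_{J_2}w^c\Big|\le\Big|\int_Jw^c\Big|+\int_{J_1\cup J_3}m .
$$
These two bounds prove (b).
\end{proof}

In the next lemma $\sigma=0$ and $c=c_0$.

\begin{lemma}
\label{l:bdry}
Let $w$ be a bounded $C^1$ function on $[0,+\infty[$ with $w(0)=0$ and $B_0w'=\Lambda w-z+f$, where $z\in\R^n$ is constant and $|f(y)|\le\theta e^{cy}$. Then
$$
   |z|\le K\Big(\theta+\sum_{\lambda_j\le0}|z_j|\Big).
$$
\end{lemma}

\begin{proof}
On $E^u$ we have $\|e^{-yM_0}\|\le e^{-3cy}$. Integrating the derivative of $e^{-yM_0}w^u$ over $[0,+\infty[$, we find
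$$
   \big(M_0|_{E^u}\big)^{-1}(B_0^{-1}z)^u=\int_0^{+\infty}e^{-yM_0}\big(B_0^{-1}f(y)\big)^u\,dy=\cO(\theta).
$$
It remains to check that the linear map $z\mapsto\big((B_0^{-1}z)^u,(z_j)_{\lambda_j\le0}\big)$ is injective. An element of its kernel has the form $z=\Lambda v$, where $v_j=0$ whenever $\lambda_j\le0$, and $M_0v^u=0$. Then $v^u=0$, so $\phi(y):=e^{yM_0}v$ tends to $v^c\in\ker\Lambda$ as $y\to+\infty$. Since $(\phi\cdot\Lambda\phi)'=2\phi'\cdot B_0\phi'\ge0$, we get $v\cdot\Lambda v\le0$. Hence $v=0$.
\end{proof}

\subsection{Comparison of viscous profiles}
\label{s:prof}
The following lemma is all that we need to know about boundary layers and traveling waves.

\begin{lemma}
\label{l:comp}
Let $\sigma_0\in\{0,\lambda_1,\dots,\lambda_n\}$ and $|\sigma-\sigma_0|,|g|,|\tilde g|\le\rho$. Let $X,\tilde X$ satisfy $|X|,|\tilde X|\le\rho$ and
$$
   B(X)X'=F(X)-\sigma X-g,\qquad B(\tilde X)\tilde X'=F(\tilde X)-\sigma\tilde X-\tilde g
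$$
on $J$, where either $J=\R$, or $J=[0,+\infty[$ and $X(0)=\tilde X(0)$. Put $w:=X-\tilde X$ and $z:=g-\tilde g$.
\begin{itemize}
\item[(a)] If $\sigma_0=\lambda_i$, then $|\beta_i\,\ell_i(w')+z_i|\le K\rho\big(|\ell_i(w)|+|z|\big)$ on $J$.
\item[(b)] If $\sigma_0=0$ and $J=[0,+\infty[$, then $|z|\le K\sum_{\lambda_j\le0}|z_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|X|,|g|\le\rho$, the differential of the map $(X,g)\mapsto B_0B(X)^{-1}(F(X)-\sigma X-g)$ is $(\Lambda-\sigma_0,-I)+\cO(\rho)$. Hence
\begin{equation}
\label{e:diff}
   B_0w'=(\Lambda-\sigma_0)w-z+f,\qquad |f|\le K\rho(|w|+|z|).
\end{equation}
Lemma~\ref{l:cone}(a) applies to $M_{\sigma_0}$ with $\kappa=K|z|$, and improves the last bound to
$$
   |f|\le K\rho(|w^c|+|z|).
$$
In view of~\eqref{e:center}, the $i$-th component of~\eqref{e:diff} gives (a).

In case (b) we have $|w^c(y)|\le K|z|\,y\,e^{K\rho y}\le K|z|e^{cy}$. This follows from (a) and Gronwall's lemma if some $\lambda_i$ is zero, and $w^c=0$ otherwise. We apply Lemma~\ref{l:bdry} with $\theta=K\rho|z|$ and absorb this term in the left-hand side.
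\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}
Uniqueness is proved in Section~\ref{s:uni} and existence in Sections~\ref{s:bv} and~\ref{s:ex}. Characteristic and noncharacteristic boundaries are treated together.

\subsection{Uniqueness}
\label{s:uni}
\begin{prop}
\label{p:uni}
Let $(V,\underline U,W)$ and $(\tilde V,\underline{\tilde U},\tilde W)$ be admissible triples with the same data $U_0,U_D$. If $|V|$, $|\tilde V|$, $|W|$, $|\tilde W|$, $\TV V$ and $\TV\tilde V$ are bounded by a sufficiently small $\rho$, then the two triples coincide.
\end{prop}

\begin{proof}
Let $G,\tilde G$ be as in~\eqref{e:G} and set
$$
   w:=V-\tilde V,\qquad z:=G-\tilde G,\qquad N:=\max_{\xi\ge0}|z(\xi)| .
$$
Then $z'=-w$, and $z$ vanishes for large $\xi$. We shall prove that $N=0$.

\step{1} The averaged matrix $A:=\int_0^1DF(\tilde V+\theta w)\,d\theta=\Lambda+\cO(\rho)$ satisfies, by~\eqref{e:G},
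\begin{equation}
\label{e:zw}
   z(\xi)=\big(A^\pm(\xi)-\xi\big)w^\pm(\xi)\qquad\text{for every }\xi\ge0 .
\end{equation}
Fix an index $i$. Let $\mu(\xi)$ be the $i$-th eigenvalue of $A(\xi)$, and let $\omega(\xi)$ be the corresponding left eigenvector, normalized by $\omega_i=1$. Both are smooth functions of $A$, so
$$
   \mu=\lambda_i+\cO(\rho),\qquad \omega=e_i+\cO(\rho),\qquad \TV\omega\le K\rho .
$$
Define $\zeta(\xi):=\int_\xi^{+\infty}\omega\cdot w$. An integration by parts gives
\begin{equation}
\label{e:zeta}
   \zeta(\xi)=\omega^+(\xi)\cdot z(\xi)+\int_{]\xi,+\infty[}z\cdot d\omega=z_i(\xi)+\cO(\rho)N .
\end{equation}
Let $\xi_0\ge0$ be a point where $|\zeta|$ is largest. We claim that
\begin{equation}
\label{e:claim}
   |\zeta(\xi_0)|\le2\sqrt\rho\,N\qquad\text{if $\xi_0>0$ or $\lambda_i\le0$}.
\end{equation}
Suppose that this fails. Exchanging the two triples if necessary, we have $\zeta(\xi_0)>2\sqrt\rho\,N$. In Steps 2 and 3, all functions of $\xi$ are evaluated at $\xi_0$. By~\eqref{e:zeta} and~\eqref{e:zw},
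\begin{equation}
\label{e:big}
   z_i>\sqrt\rho\,|z|,\qquad (\mu^\pm-\xi_0)\,\omega^\pm\cdot w^\pm=\omega^\pm\cdot z>0 .
\end{equation}

\step{2} We show that $|\xi_0-\lambda_i|\le K\rho$ and that the two solutions cross at $\xi_0$, in the sense that
\begin{equation}
\label{e:cross}
   \ell_i(w^-)\le0<\ell_i(w^+).
\end{equation}
The one-sided derivatives of $\zeta$ are $-\omega^\pm\cdot w^\pm$. Since $\zeta$ has a maximum at $\xi_0$, we deduce from~\eqref{e:big} that $\omega^+\cdot w^+>0$ and $\mu^+>\xi_0$. If $\xi_0>0$, we likewise get $\omega^-\cdot w^-<0$ and $\mu^-<\xi_0$, whence $|\xi_0-\lambda_i|\le K\rho$. If $\xi_0=0$, then $\lambda_i\le0<\mu^+=\lambda_i+\cO(\rho)$, which for small $\rho$ forces $\lambda_i=0$.

In both cases~\eqref{e:zw} reads $z=(\Lambda-\lambda_i)w^\pm+\cO(\rho)|w^\pm|$. The $i$-th component and~\eqref{e:big} give $0<|z|\le K\sqrt\rho\,|w^\pm|$. The other components then give $|w_j^\pm|\le K\sqrt\rho\,|w^\pm|$ for $j\ne i$. Thus $\ell_i(w^\pm)$ and $\omega^\pm\cdot w^\pm$ both have the sign of $w_i^\pm$. This proves~\eqref{e:cross}, except for the first inequality when $\xi_0=0$.

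In that case we apply Lemma~\ref{l:comp}(a) to $W$ and $\tilde W$, with $\sigma=\lambda_i=0$, $g=G(0)$ and $\tilde g=\tilde G(0)$. By~\eqref{e:big}, the function $\ell_i(W-\tilde W)$ has negative derivative at each of its zeros. It vanishes at $y=0$, so it is never positive. Its limit as $y\to+\infty$ is $\ell_i(w^-)$, and~\eqref{e:cross} follows.

\step{3} We now apply Lemma~\ref{l:liu}(b) with $\sigma=\xi_0$. By~\eqref{e:cross}, one of the following holds:
$$
   \ell_i(V^-)\le\ell_i(\tilde V^-)<\ell_i(V^+)\qquad\text{or}\qquad \ell_i(\tilde V^+)<\ell_i(V^+)\le\ell_i(\tilde V^-).
$$
In the first case we take the jump of $V$ and $v=\tilde V^-$, so that $\bar s>0$ and $\Phi(v)=-z$. In the second we take the jump of $\tilde V$ and $v=V^+$, so that $\bar s<0$ and $\Phi(v)=z$. Either way the lemma yields $z_i\le K\rho|z|$. This contradicts~\eqref{e:big} and proves~\eqref{e:claim}.

\step{4} By~\eqref{e:zeta} and~\eqref{e:claim},
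$$
   \max|z_i|\le3\sqrt\rho\,N\quad\text{if }\lambda_i\le0,\qquad
   \max|z_i|\le|z_i(0)|+3\sqrt\rho\,N\quad\text{if }\lambda_i>0 .
$$
The first bound and Lemma~\ref{l:comp}(b), applied to $W$ and $\tilde W$, give $|z(0)|\le K\sqrt\rho\,N$. Therefore $N\le K\sqrt\rho\,N$, and $N=0$ if $\rho$ is small. It follows that $V=\tilde V$ on $]0,+\infty[$. Moreover $F(\underline U)=F(\underline{\tilde U})$, so $W$ and $\tilde W$ solve the same Cauchy problem. They coincide, and so do their limits.
\end{proof}

\subsection{A bound on the total variation}
\label{s:bv}
By~\eqref{e:norm}, we can fix $L>|\lambda_n|+1$ so large that $p\cdot(\Lambda-\xi)B_0^{-1}p\le-|p|^2$ for all $\xi\ge L-1$ and $p\in\R^n$. Given continuous matrix functions $\cA,\cB$ on $[0,L]$, consider the linear problem
\begin{equation}
\label{e:lin}
   \e(\cB v')'=(\cA-\xi)v'\quad\text{on }[0,L],\qquad v(L)=0 .
\end{equation}
It is understood as a first order system for $v$ and $p:=\e\cB v'$, in which $\e p'=(\cA-\xi)\cB^{-1}p$.

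\begin{lemma}
\label{l:bv}
There are $\rho_1,K_1>0$ such that, if $0<\e\le\rho_1$ and $|\cA-\Lambda|,|\cB-B_0|\le\rho_1$ on $[0,L]$, then every solution of~\eqref{e:lin} satisfies
\begin{equation}
\label{e:bv}
   |p(L)|\le K\e\int_0^L|v'|,\qquad \int_0^L|v'|\le K_1|v(0)| .
\end{equation}
\end{lemma}

\begin{proof}
For small $\rho_1$, the choice of $L$ makes $|p|$ nonincreasing on $[L-1,L]$. This gives the first inequality. If the second is false, there is a sequence of problems and solutions, whose index we omit, such that
$$
   \e\to0,\qquad \cA\to\Lambda\ \text{ and }\ \cB\to B_0\ \text{ uniformly},\qquad \int_0^L|v'|=1,\qquad v(0)\to0 .
$$
Note that $|v|\le1$, that $p(L)\to0$ and that $p\to0$ in $L^1$. By Helly's theorem we may assume that $v\to v^\infty$ at every point of $[0,L]$.

\step{1} We show that $v^\infty=0$ a.e. The function $g:=(\Lambda-\xi)v-p$ satisfies $g'=-v+(\Lambda-\cA)v'$ and $g(L)\to0$. Hence it converges uniformly to $g^\infty(\xi):=\int_\xi^Lv^\infty$, and $g^\infty=(\Lambda-\xi)v^\infty$ a.e. These two identities show that $g^\infty_j/(\lambda_j-\xi)$ is constant on each side of $\lambda_j$. Since $g^\infty(L)=0$, there are numbers $s_j$ such that
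\begin{equation}
\label{e:ginf}
   g_j^\infty(\xi)=s_j\max\{\lambda_j-\xi,0\}\qquad\text{on }[0,L].
\end{equation}
The rescaled functions $w(y):=v(\e y)$ solve $\cB(\e y)w'=(\Lambda-\e y)w-g(\e y)$. A subsequence converges locally uniformly on $[0,+\infty[$ to a bounded solution of $B_0w'=\Lambda w-g^\infty(0)$ with $w(0)=0$. By~\eqref{e:ginf}, $g_j^\infty(0)=0$ whenever $\lambda_j\le0$, so Lemma~\ref{l:bdry} with $\theta=0$ gives $g^\infty(0)=0$. Using~\eqref{e:ginf} again, we get $g^\infty\equiv0$ and $v^\infty=0$ a.e.

\step{2} The zeros of $v^\infty$ are dense in $[0,L]$ and include $0$ and $L$. At each of them both $v$ and $p=(\Lambda-\xi)v-g$ tend to zero. Every $\sigma\in[0,L]$ has a neighborhood in which $|M_\xi-M_\sigma|\le\gamma_\sigma/2$. By compactness, we can cut $[0,L]$ at zeros of $v^\infty$ into finitely many intervals $[a,b]$, each contained in one such neighborhood. This partition does not depend on the index of the sequence.

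With $\xi=\e y$, the function $\phi(y):=B_0^{-1}p(\e y)$ satisfies, uniformly in $\xi$,
$$
   \phi'=\big(M_\xi+o(1)\big)\phi,\qquad \phi\,dy=\big(I+o(1)\big)v'\,d\xi .
$$
So Lemma~\ref{l:cone}(b) eventually applies to $\phi$ on $[a/\e,b/\e]$, and gives
$$
   \int_a^b|v'|\le K_\sigma\big(|v(b)-v(a)|+|B_0^{-1}p(a)|+|B_0^{-1}p(b)|\big)+o(1)\to0 .
$$
Summing over the intervals contradicts $\int_0^L|v'|=1$.
\end{proof}

\subsection{Existence}
\label{s:ex}
\begin{prop}
\label{p:ex}
If $|U_0|$ and $d:=|U_D-U_0|$ are small enough, there is an admissible triple with $\TV V\le Kd$, $|W-U_0|\le Kd$ and $|W'|\le Kd$.
\end{prop}

\begin{proof}
We assume that $|U_0|+K_1d\le\rho$, with $\rho$ small.

\step{1} Fix $0<\e\le\rho_1$. We first solve the self-similar form of~\eqref{e:tvisc},
\begin{equation}
\label{e:daf}
   \e\big(B(V^\e)(V^\e)'\big)'=\big(DF(V^\e)-\xi\big)(V^\e)',\qquad V^\e(0)=U_D,\qquad V^\e(L)=U_0 .
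\end{equation}
Let $\mathcal Z$ be the closed convex set of all $Z\in C^0([0,L];\R^n)$ with $|Z-U_0|\le K_1d$. For $Z\in\mathcal Z$, Lemma~\ref{l:bv} applies with $\cA=DF(Z)$ and $\cB=B(Z)$. The solutions of~\eqref{e:lin} are parametrized linearly by $p(L)\in\R^n$. By~\eqref{e:bv} the map $p(L)\mapsto v(0)$ is injective, hence invertible. Let $v$ be the solution with $v(0)=U_D-U_0$ and set $TZ:=U_0+v$.

By~\eqref{e:bv}, $T$ maps $\mathcal Z$ into itself. It is continuous, because solutions of linear systems depend continuously on the coefficients. Its range is relatively compact: $p$ and $p'$ are bounded in $L^1$, so for fixed $\e$ the derivatives $v'$ are uniformly bounded. Schauder's theorem yields a solution of~\eqref{e:daf} with
\begin{equation}
\label{e:unif}
   |V^\e-U_0|\le\TV V^\e\le K_1d .
\end{equation}

\step{2} By Helly's theorem, $V^\e\to V$ pointwise along a sequence $\e\to0$. The functions
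$$
   G^\e:=F(V^\e)-\xi V^\e-\e B(V^\e)(V^\e)'
$$
satisfy $(G^\e)'=-V^\e$. By~\eqref{e:bv}, their last term tends to zero in $L^1$ and at $\xi=L$. Hence $G^\e$ converges uniformly to a function $G$ with $G'=-V$ and $G=F(V)-\xi V$ a.e., and $G(L)=F(U_0)-LU_0$. For $\xi>L$ we set $V:=U_0$ and $G:=F(U_0)-\xi U_0$. Then~\eqref{e:G} holds for $\xi>0$, so $V(x/t)$ solves~\eqref{e:cl} with initial datum $U_0$, and $\TV V\le K_1d$.

Suppose now that $\xi_\e\to\xi_0\in[0,L[$. By the definition of $G^\e$ and the Ascoli--Arzel\`a theorem, a subsequence of the functions $y\mapsto V^\e(\xi_\e+\e y)$ converges in $C^1_{\rm loc}$ to a solution of
\begin{equation}
\label{e:prof}
   B(X)X'=F(X)-\xi_0X-G(\xi_0),\qquad |X-U_0|\le K_1d,\qquad \TV X\le K_1d .
\end{equation}
This solution is defined on $[0,+\infty[$ if $\xi_\e=0$, and on $\R$ if $\xi_\e/\e\to+\infty$.

Take $\xi_\e=0$, pass to the corresponding subsequence and call the limit $W$. Then $W(0)=U_D$. Having finite variation, $W$ has a limit $\underline U$ at infinity, which must be an equilibrium of~\eqref{e:prof}. Thus $F(\underline U)=G(0)=F(\bar U)$ and~\eqref{e:bl} holds. Also, $|W'|\le K|W-\underline U|\le Kd$.

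\step{3} It remains to check admissibility. Set $V^-(0):=\underline U$, and let $\xi_0\ge0$ be a point where the states $u^\pm:=V^\pm(\xi_0)$ differ. By~\eqref{e:G}, $(\Lambda-\xi_0+\cO(\rho))(u^+-u^-)=0$. Hence $|\xi_0-\lambda_i|\le K\rho$ for some $i$, and in particular $\xi_0<L$. We use the notation of Lemma~\ref{l:liu}, with $\sigma=\xi_0$ and $g=G(\xi_0)$.

For large integers $\nu$, put $b_\nu:=\xi_0+1/\nu$. Put $a_\nu:=\xi_0-1/\nu$ if $\xi_0>0$, and $a_\nu:=\nu\e_\nu$ if $\xi_0=0$. If the terms $\e_\nu$ are chosen far enough along our sequence, then
$$
   a_\nu<b_\nu,\qquad a_\nu,b_\nu\to\xi_0,\qquad a_\nu/\e_\nu\to+\infty,\qquad V^{\e_\nu}(a_\nu)\to u^-,\qquad V^{\e_\nu}(b_\nu)\to u^+ .
$$
Let $\tau$ be an interior point of $\mathcal I$. For large $\nu$ there is a first point of $[a_\nu,b_\nu]$ at which $\ell_i(V^{\e_\nu})=\tau$, and at that point $\bar s\,\ell_i(V^{\e_\nu})'\ge0$. Rescaling around these points, we obtain a solution $X$ of~\eqref{e:prof} on $\R$ with
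$$
   \ell_i(X(0))=\tau,\qquad \bar s\,\ell_i(X'(0))\ge0 .
$$
We compare it with the constant $\tilde X\equiv u^\tau$, which solves the same differential equation with $\tilde g=g+h(\tau)e_i$ in place of $g$. At $y=0$, Lemma~\ref{l:comp}(a) gives
$$
   |\beta_i\,\ell_i(X'(0))-h(\tau)|\le K\rho\,|h(\tau)| .
$$
Since $K\rho<1$, we get $\bar s\,h(\tau)\ge0$. By Lemma~\ref{l:liu}(a), the jump is admissible.
\end{proof}

\subsection{Conclusion of the proof}
Up to the values of the constants, Propositions~\ref{p:uni} and~\ref{p:ex} are unaffected by the affine change of variables made in Section~\ref{s:pre}. We may therefore read them in the original variables, measuring the size of a state by its distance from $U_*$.

For a suitable $C$ and all small $\delta_0$, Proposition~\ref{p:ex} provides a solution satisfying (1), (2), (3) and (5). Condition (4) holds because $V$ has bounded variation. Conversely, any solution satisfying (1), (2), (3) and (5) gives an admissible triple for which $|V-U_*|$, $|W-U_*|$ and $\TV V$ are at most $(1+2C)\delta_0$. After reducing $\delta_0$, Proposition~\ref{p:uni} shows that there is only one such triple. \qed

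\begin{remark}
Steps 2 and 3 of Section~\ref{s:ex} apply to any sequence $\e\to0$. By uniqueness, the whole family $V^\e$ of solutions of~\eqref{e:daf} satisfying~\eqref{e:unif} therefore converges in $L^1(0,L)$ to the function $V$ of Theorem~\ref{t:main}. This holds for every viscosity matrix satisfying Hypothesis~\ref{h:3}.
\end{remark}

\end{document}
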